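# Regularity of $n/p$-harmonic maps without a gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Schikorra proved that weakly $n/p$-harmonic maps into closed manifolds are locally Hölder continuous if $p\le 2$, and also if $p>2$ under a Lorentz space assumption. We give one short proof of both statements. It uses no change of gauge and no decay estimates on balls. We test the equation with the solution $\psi$ of a linear equation, obtained from a Neumann series, and we bound $\psi$ by computing the fractional Laplacian of $|\psi|^2$. The proof also gives global higher integrability and an explicit Hölder exponent.

## 1. Introduction

Let $0<s<n$, $p=n/s$ and $D=(-\Delta)^{s/2}$. Let $\mathcal N\subset\mathbb R^N$ be a smooth closed manifold, and let $\Pi(y)$ be the orthogonal projection onto $T_y\mathcal N$. A map $u:\mathbb R^n\to\mathcal N$ with $Du\in L^p$ is *weakly $n/p$-harmonic* if it solves the Euler–Lagrange equation $\Pi(u)D(|Du|^{p-2}Du)=0$ of the energy $\int|Du|^p$. This means that

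$$
\int_{\mathbb R^n}|Du|^{p-2}Du\cdot D(\Pi(u)\varphi)=0
\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^n,\mathbb R^N).
\tag{1}
$$

Throughout, $m$ is the least even integer greater than $s$.

**Theorem.** *Let $u$ be weakly $n/p$-harmonic. If $p>2$, assume also that $Du\in L^{p,2}$. Then*

$$
Du\in L^{r,\infty}(\mathbb R^n),\qquad\text{where }\ \frac1r=\frac1p-\frac1{mp^2},
$$

*and $u\in C^{0,\gamma}(\mathbb R^n)$ for every $0<\gamma<s/(mp)$.*

Since $L^p\subset L^{p,2}$ for $p\le2$, the hypothesis is $Du\in L^p\cap L^{p,2}$ in all cases.

### Previous results

Local Hölder continuity under exactly these hypotheses is the main result of Da Lio and Schikorra [DS2, Theorems 1.1 and 1.2]. Before that, Da Lio and Rivière had treated $n=1$, $p=2$ [DR1, DR2]. General targets with $p=2$ in higher dimensions were treated in [Da, Sc], and spheres for all $p$ in [DS1].

The proof in [DS2] has three parts.

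1. Equation (1) is rewritten as a system with an antisymmetric potential. The error terms are localized and estimated by commutator theorems, separately for $p\le2$ and $p>2$.
2. An $SO(N)$-valued gauge is constructed by Uhlenbeck's continuity method and the implicit function theorem.
3. A decay estimate with nonlocal tails is iterated, and Adams' theorem on Morrey spaces is applied.

I know of no other proof of the full result. The later approaches [MaS, DMS] to half-harmonic maps also construct a gauge, as does the recent work [Ba] on local systems with potentials in Lorentz spaces. The gauge-free method of [DF] concerns second-order equations, for spheres or for potentials with a condition on their divergence.

### What is new

The main point is that a linear argument can replace the gauge. Suppose that $\Omega$ is antisymmetric and that $D\psi=\Omega\psi+g$. Since $\psi\cdot\Omega\psi=0$, the product rule gives

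$$
D|\psi|^2=2\psi\cdot g+\text{remainder},
\qquad
\|\text{remainder}\|_{L^{p,1}}\lesssim\|D\psi\|_{L^{p,2}}^2 .
$$

The operator $D^{-1}$ maps $L^{p,1}$ to $L^\infty$. So if $\Omega$ is small in $L^{p,2}$, absorption gives $\|\psi\|_\infty\lesssim\|g\|_{L^{p,1}}$. This is Lemma 3, and it replaces part 2 above.

Two further observations simplify parts 1 and 3. A pointwise chain rule leads to the identity (12), which removes the distinction between $p\le2$ and $p>2$. Estimating the decreasing rearrangement of $Du$ on all of $\mathbb R^n$ removes the tails and the Morrey spaces.

No commutator theorem and no lemma of [DS2] is quoted. The product and chain rules are proved in Section 3, for all $0<s<n$, from the textbook facts listed in Section 2.

Several ingredients are borrowed. The role of antisymmetry was discovered by Rivière [R1]. The form of the potential, the almost tangency of $Du$, and the use of weak Lebesgue norms come from [DR2, DS2]. For $s=2$, Rivière [R2] solves an adjoint equation and applies the maximum principle to a squared norm, but he does so after constructing a gauge. Splitting a critical potential into a small part and a bounded part is a familiar device, used for example by Brezis and Kato [BK].

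## 2. Notation and standard facts

We write $f^*$ for the decreasing rearrangement of $|f|$. It satisfies

$$
(f+g)^*(t)\le f^*(t/2)+g^*(t/2),
\qquad
tf^*(t)\le\sup\Big\{\int_E|f| : E\text{ bounded},\ |E|\le t\Big\}.
$$

For $1<a<\infty$ and $1\le\sigma\le\infty$, the Lorentz space $L^{a,\sigma}$ is defined by $\|f\|_{a,\sigma}=\|t^{1/a}f^*(t)\|_{L^\sigma(dt/t)}$. We use the following facts [BS, Chapter 4], [ON].

- The spaces $L^{a,\sigma}$ increase with $\sigma$. Also $L^{a,a}=L^a$ and $(L^{a,1})^*=L^{a',\infty}$. If $\sigma<\infty$, dominated convergence holds and mollifications converge in norm.
- *Hölder's inequality.* We have $\|fg\|_{a,\sigma}\lesssim\|f\|_{a_1,\sigma_1}\|g\|_{a_2,\sigma_2}$ if $\frac1a=\frac1{a_1}+\frac1{a_2}$ and $\frac1\sigma\le\frac1{\sigma_1}+\frac1{\sigma_2}$.
- *Marcinkiewicz interpolation.* Let a sublinear operator be bounded from $L^{e_i,1}$ to $L^{a_i}$ for $i=0,1$, where $e_0\ne e_1$ and $a_0\ne a_1$. Then it is bounded from $L^{e,\sigma}$ to $L^{a,\sigma}$ for all $\sigma$, whenever $(1/e,1/a)$ lies on the open segment between the points $(1/e_i,1/a_i)$.
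- *Riesz potentials.* Let $G(x)=c_{n,s}|x|^{s-n}$ be the fundamental solution of $D$. For $1<q<p$ and $\frac1{q^*}=\frac1q-\frac1p$,

$$
\|G*f\|_\infty\lesssim\|f\|_{p,1},
\qquad
\|G*f\|_{q^*,1}\lesssim\|f\|_{q,1}.
\tag{2}
$$

Put $\Delta_hf(x)=f(x+h)-f(x)$, $\ell=m/2$ and $d\mu(h)=|h|^{-n-s}dh$. For Schwartz functions we have the classical formula (see, for example, [AJS])

$$
Df(x)=c\int_{\mathbb R^n}\Delta_h^mf(x-\ell h)\,d\mu(h).
\tag{3}
$$

Indeed, the integral has symbol $\int(2i\sin(h\cdot\xi/2))^m\,d\mu(h)$. This is a nonzero multiple of $|\xi|^s$, because $m$ is even and $0<s<m$.

By (3), $D$ maps the Schwartz space $\mathcal S$ continuously into $L^1\cap L^\infty$. Hence $\langle Df,\varphi\rangle=\int fD\varphi$ defines $Df$ for every bounded $f$. By Fubini's theorem, (3) remains true if $f$ is smooth and bounded with bounded derivatives. We work in the class

$$
\mathcal X=\{f\in L^\infty : Df\in L^p\cap L^{p,2}\}.
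$$

If $f\in L^{p,1}$, then $G*f\in\mathcal X$ and $D(G*f)=f$.

The kernel $\Delta_h^kG$ has singularities of order $|x|^{s-n}$ and is $O(|x|^{s-n-k})$ at infinity. By scaling,

$$
\|\Delta_h^kG\|_b=C|h|^\beta
\qquad\text{if }\ \frac nb=n-s+\beta,\quad 0<\beta<\min(k,s).
\tag{4}
$$

For $f\in\mathcal X$ we have

$$
\Delta_hf=(\Delta_hG)*Df.
\tag{5}
$$

To see this, note that the right side lies in some $L^a$ with $a<\infty$, by (4) and Young's inequality. The two sides have the same Fourier transform away from the origin, so they differ by a polynomial. For every $\varphi\in\mathcal S$, the pairing of either side with $R^{-n}\varphi(\cdot/R)$ tends to zero as $R\to\infty$. So the polynomial vanishes.

The same argument shows that defining $Du\in L^p$ modulo polynomials, as in [DS2], gives the same function $Du$.

## 3. The product rule and the chain rule

For $1\le k\le m$, put

$$
p_k=\frac{pm}{k},
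\qquad
\delta_h^kf(x)=\sum_{j=-\ell}^{\ell-k}|\Delta_h^kf(x+jh)|.
$$

For $1\le k<m$, define the monotone sublinear operator

$$
T_kF(x)=\Big(\int\big((\delta_h^kG)*|F|\big)(x)^{m/k}\,d\mu(h)\Big)^{k/m}.
$$

By (5), every $f\in\mathcal X$ satisfies

$$
\|\delta_h^kf(x)\|_{L^{m/k}(d\mu(h))}\le T_k(Df)(x)\qquad\text{for a.e. }x.
\tag{6}
$$

Call an exponent $e$ *admissible* if $-\frac1{mp}<\frac1e-\frac1p<\frac1{mp'}$.

**Lemma 1.** *Let $e$ be admissible, $1\le k<m$ and $\frac1a=\frac1e-\frac1{p_{m-k}}$. Then $\|T_kF\|_{a,\sigma}\lesssim\|F\|_{e,\sigma}$ for $1\le\sigma\le\infty$. In particular, $T_k$ maps $L^{p,2}$ to $L^{p_k,2}$.*

*Proof.* Admissibility gives $e>1$ and $m/k<a<\infty$. Let $E$ be a set of measure $\rho^n$. Apply Young's inequality and (4) with $\beta=sk/m\pm\theta$, where $\theta>0$ is small. This gives

$$
\|(\delta_h^kG)*1_E\|_a\lesssim|E|^{1/e}\,|h|^{sk/m}\min\Big(\frac{|h|}\rho,\frac\rho{|h|}\Big)^\theta .
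$$

Since $a>m/k$, Minkowski's inequality yields

$$
\|T_k1_E\|_a\lesssim|E|^{1/e}\Big(\int\min\Big(\frac{|h|}\rho,\frac\rho{|h|}\Big)^{\theta m/k}\frac{dh}{|h|^n}\Big)^{k/m}\lesssim|E|^{1/e}.
$$

As $|F|\le\sum_{j\in\mathbb Z}2^{j+1}1_{\{|F|>2^j\}}$, it follows that $\|T_kF\|_a\lesssim\|F\|_{e,1}$. The admissible exponents form an open interval, so interpolation finishes the proof. ∎

**Lemma 2.** *Let $f,g\in\mathcal X$, and let $\Phi$ be a smooth function. In (8), $f$ may be vector valued. Then, almost everywhere,*

$$
|D(fg)-fDg-gDf|\le C\sum_{k=1}^{m-1}T_{m-k}(Df)\,T_k(Dg),
\tag{7}
$$

$$
|D(\Phi(f))-\Phi'(f)Df|\le C'\sum_{\substack{j\ge2,\ k_i\ge1\\ k_1+\dots+k_j=m}}T_{k_1}(Df)\cdots T_{k_j}(Df).
\tag{8}
$$

*Here $C$ depends only on $n$ and $s$, while $C'$ depends also on $\Phi$ and $\|f\|_\infty$. Both right sides belong to $L^{p,1}$. The right side of (7) has $L^{p,1}$ norm $\lesssim\|Df\|_{p,2}\|Dg\|_{p,2}$.*

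*Proof.* The last two claims follow from Lemma 1 and Hölder's inequality, since every product has at least two factors.

We may assume that $f$ and $g$ are smooth with bounded derivatives. Indeed, under mollification the right sides converge in $L^{p,1}$, by Lemma 1 and sublinearity. The expressions inside the absolute values converge as distributions.

Fix $x$ and $h$. Let $P$ be the polynomial of degree at most $m$ with $P(j)=f(x+jh)$ for all integers $|j|\le\ell$. Then $P^{(m)}\equiv\Delta_h^mf(x-\ell h)$. On $[-\ell,\ell]$ we have

$$
|P|\lesssim\|f\|_\infty,
\qquad
|P^{(k)}|\lesssim\delta_h^kf(x)\quad(1\le k\le m).
$$

The second bound is an equivalence of norms in finite dimensions. Both $\max|P^{(k)}|$ and $\sum_{j=-\ell}^{\ell-k}|\Delta_1^kP(j)|$ are norms on the polynomials of degree at most $m$ modulo those of degree less than $k$.

By the fundamental theorem of calculus,

$$
\Delta_h^m(\Phi(f))(x-\ell h)=\int_{[0,1]^m}(\Phi\circ P)^{(m)}(\tau_1+\dots+\tau_m-\ell)\,d\tau .
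$$

By the ordinary chain rule, $(\Phi\circ P)^{(m)}$ equals $\Phi'(P)P^{(m)}$ plus terms of size $O(|P^{(k_1)}|\cdots|P^{(k_j)}|)$, with indices as in (8). Replacing $\Phi'(P)$ by $\Phi'(P(0))$ causes an error

$$
\lesssim\delta_h^1f(x)\,\delta_h^mf(x)\le\delta_h^1f(x)\,\delta_h^{m-1}f(x).
$$

Therefore

$$
\big|\Delta_h^m(\Phi(f))(x-\ell h)-\Phi'(f(x))\,\Delta_h^mf(x-\ell h)\big|
\lesssim\sum\delta_h^{k_1}f(x)\cdots\delta_h^{k_j}f(x).
$$

Integrate in $d\mu(h)$. Then (3), Hölder's inequality with exponents $m/k_i$, and (6) give (8).

For (7), let $\tilde P$ be the corresponding polynomial for $g$. Expand $(P\tilde P)^{(m)}$ by the Leibniz rule, and replace the undifferentiated factors by $P(0)$ and $\tilde P(0)$ as above. The total error is $\lesssim\sum_{k=1}^{m-1}\delta_h^{m-k}f(x)\,\delta_h^kg(x)$, with a constant depending only on $m$. Integrating in $d\mu(h)$ gives (7). ∎

## 4. The test function

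**Lemma 3.** *Let $1<q<p$. There are $\varepsilon_0,C>0$, depending only on $n,s,q,N$, with the following property. Let $\Omega:\mathbb R^n\to so(N)$ and $g:\mathbb R^n\to\mathbb R^N$ be bounded and compactly supported, with $\|\Omega\|_{p,2}\le\varepsilon_0$. Then there is a bounded, compactly supported $f$ such that $\psi=G*f$ solves*

$$
D\psi=f=\Omega\psi+g
$$

*and satisfies*

$$
\|\psi\|_{q^*,1}+\|f\|_{q,1}\le C\|g\|_{q,1},
\qquad
\|\psi\|_\infty+\|f\|_{p,2}\le C\|g\|_{p,1}.
\tag{9}
$$

*Proof.* Put $f_0=g$ and $f_{j+1}=\Omega\,(G*f_j)$. By (2) and Hölder's inequality, $\|f_{j+1}\|_{q,1}\le\frac12\|f_j\|_{q,1}$ if $\varepsilon_0$ is small. So $f=\sum_jf_j$ has compact support, solves the equation, and satisfies the first estimate in (9).

Next we check that $f$ is bounded. Choose a ball $B$ about the origin so small that $\|\Omega\|_\infty\|G\|_{L^1(B)}\le\frac12$. Since $G\in L^{q'}(\mathbb R^n\setminus B)$,

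$$
\|f_{j+1}\|_\infty\le\tfrac12\|f_j\|_\infty+C_\Omega\|f_j\|_q .
$$

Hence $\sum_j\|f_j\|_\infty<\infty$. It follows that $\psi$ is continuous and tends to zero at infinity. In particular $M=\|\psi\|_\infty$ is finite, and the equation gives

$$
\|f\|_{p,2}\lesssim\varepsilon_0M+\|g\|_{p,1}.
$$

It remains to bound $M$. Antisymmetry gives $\psi\cdot D\psi=\psi\cdot g$. So, by (7),

$$
\big\|D|\psi|^2\big\|_{p,1}\lesssim M\|g\|_{p,1}+\|f\|_{p,2}^2 .
$$

By (5) and (2), $\big\|\Delta_h|\psi|^2\big\|_\infty\lesssim\big\|D|\psi|^2\big\|_{p,1}$ uniformly in $h$. Letting $|h|\to\infty$, we obtain

$$
M^2\lesssim M\|g\|_{p,1}+\varepsilon_0^2M^2+\|g\|_{p,1}^2 .
$$

For small $\varepsilon_0$ this gives $M\lesssim\|g\|_{p,1}$. ∎

## 5. Proof of the theorem

Write

$$
v=Du,\qquad w=|v|^{p-2}v\in L^{p'},\qquad Q=\Pi(u),\qquad Q^\perp=I-Q.
$$

Let $r$ be as in the theorem, and define $q$ by $\frac1q=\frac1p+\frac{p-1}{mp^2}$. The exponents $q<p<r$ are admissible, and $q'=r/(p-1)$. From now on, constants may depend on $u$ and $\mathcal N$.

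### Step 1. Consequences of the constraint

Let $\pi$ be a smooth map of $\mathbb R^N$ that equals the nearest point projection near $\mathcal N$. Then $\pi(u)=u$ and $\pi'(u)=Q$. Extend $\Pi$ smoothly to $\mathbb R^N$ so that $\Pi=\Pi\circ\pi$ near $\mathcal N$. Put

$$
A=\Pi'(u)v,\qquad\Omega=AQ-QA.
$$

The matrices $A$ and $Q$ are symmetric, so $\Omega$ is antisymmetric. Also $|A|+|\Omega|\lesssim|v|$. Differentiating $\Pi^2=\Pi$ gives $A=AQ+QA$, so $QAQ=0$. Therefore

$$
Q\Omega+A=Q^\perp A.
\tag{10}
$$

Apply (8) to $\pi(u)$ and to $\Pi(u)$. This bounds $Q^\perp v$ and $DQ-A$, and it shows that $Q\in\mathcal X$. Then apply (7), entry by entry, to $Q\psi$ with $\psi\in\mathcal X$. The three estimates can be written as

$$
|Q^\perp v|+|DQ-A|\lesssim Sv,
\qquad
|D(Q\psi)-QD\psi-(DQ)\psi|\lesssim S(D\psi).
\tag{11}
$$

Here $S$ is the sublinear operator

$$
SF=\sum_{k=1}^{m-1}V_k\,T_kF,
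\qquad
V_k=T_{m-k}(DQ)+\sum_{\substack{j\ge1,\ k_i\ge1\\ k_1+\dots+k_j=m-k}}T_{k_1}v\cdots T_{k_j}v .
$$

By Lemma 1 and Hölder's inequality, $V_k\in L^{p_{m-k},2}$. Consequently $S$ is bounded from $L^{p,2}$ to $L^{p,1}$. In particular,

$$
V_0:=Sv\in L^{p,1}.
$$

Finally, $w$ is parallel to $v$, so

$$
|Q^\perp w|\,|v|=|w|\,|Q^\perp v|\lesssim|w|\,V_0 .
\tag{12}
$$

### Step 2. Extending the class of test functions

We claim that

$$
\int w\cdot D(Q\psi)=0\qquad\text{whenever }\psi=G*f,\ f\in L^{p,1}.
\tag{13}
$$

By (11) and (2), $\|D(Q\psi)\|_p\lesssim\|f\|_{p,1}$. So the integral is a continuous linear functional of $f\in L^{p,1}$, represented by some $z\in L^{p',\infty}$. By (1), this functional vanishes on $D(C_c^\infty)$, and hence on $D\mathcal S$. The space $D\mathcal S$ contains every Schwartz function whose Fourier transform vanishes near the origin. Thus $z$ is a polynomial. Since $z\in L^{p',\infty}$, it is zero.

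### Step 3. Splitting the coefficients

Let $0<\varepsilon\le\varepsilon_0$. Below, only the constants written $C_\varepsilon$ depend on $\varepsilon$. For a function $V\ge0$ and a level $\lambda$, put

$$
V^\sharp=V1_{\{V>\lambda\}},\qquad V^\flat=V1_{\{V\le\lambda\}}.
$$

By dominated convergence we can fix $\lambda$ so large that

$$
\|\Omega1_{\{|v|>\lambda\}}\|_{p,2}+\|V_0^\sharp\|_{p,1}+\sum_{k=1}^{m-1}\|V_k^\sharp\|_{p_{m-k},2}\le\varepsilon .
$$

Write $S=S^\sharp+S^\flat$, where $S^\sharp$ and $S^\flat$ have coefficients $V_k^\sharp$ and $V_k^\flat$. For $e\in\{q,p,r\}$, Lemma 1 and Hölder's inequality give

$$
\|S^\sharp F\|_{e,1}\lesssim\varepsilon\|F\|_{e,2},
\qquad
\|S^\sharp F\|_{e,\infty}\lesssim\varepsilon\|F\|_{e,\infty}.
\tag{14}
$$

The operator $S^\flat$ improves integrability:

$$
\|S^\flat F\|_p\le C_\varepsilon\|F\|_q,
\qquad
\|S^\flat F\|_r\le C_\varepsilon\|F\|_p.
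\tag{15}
$$

Indeed, let $d$ be either $\frac1q-\frac1p$ or $\frac1p-\frac1r$. Then $0<d<\frac1{mp}\le\frac1{p_{m-k}}$. Since $V_k^\flat$ is bounded, it lies in $L^b$ for $\frac1b=\frac1{p_{m-k}}-d$. Lemma 1 gives $T_k:L^e\to L^{a,e}\subset L^a$, and (15) follows from Hölder's inequality.

### Step 4. A bound that improves itself

Suppose that, for some $M_0,M_1>0$,

$$
v^*(t)\le\omega(t):=M_0t^{-1/p}+M_1t^{-1/r}\qquad\text{for all }t>0.
\tag{16}
$$

We show that then

$$
v^*(t)\le C\big(\varepsilon+\varepsilon^{1/(p-1)}\big)\,\omega(t)+C_\varepsilon t^{-1/r}\qquad\text{for all }t>0,
\tag{17}
$$

with constants independent of $M_0$ and $M_1$.

Let $t_0$ be the point where the two terms of $\omega$ are equal. Put $v_0=v1_{\{|v|>v^*(t_0)\}}$ and $v_1=v-v_0$. Then $v_0^*\le v^*1_{(0,t_0)}$ and $v_1^*(t)\le v^*(\max(t,t_0))$. Hence

$$
\|v_0\|_{p,\infty}\le2M_0,\qquad\|v_1\|_{r,\infty}\le2M_1 .
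$$

The corresponding splitting $w=w_0+w_1$ satisfies

$$
\|w_0\|_{p',\infty}\lesssim M_0^{p-1},\qquad\|w_1\|_{q',\infty}\lesssim M_1^{p-1}.
$$

*The normal part.* By (11), $|Q^\perp v|\lesssim S^\sharp v_0+S^\sharp v_1+S^\flat v$. So (14) and (15) give

$$
(Q^\perp v)^*(t)\lesssim\varepsilon\,\omega(t)+C_\varepsilon t^{-1/r}.
\tag{18}
$$

*The tangential part.* Let $E$ be a bounded set with $|E|\le t$. Put $g=1_E\,Qw/|Qw|$, with $g=0$ where $Qw=0$. Then

$$
\|g\|_{p,1}\lesssim t^{1/p},\qquad\|g\|_{q,1}\lesssim t^{1/q}.
$$

For $R>\lambda$ put

$$
Z_R=\{x:|x|>R\text{ or }|v(x)|>R\},
\qquad
\Omega_R=\Omega\,1_{\{|v|>\lambda\}\setminus Z_R}.
$$

Lemma 3 gives $\psi=G*f$ with $f=\Omega_R\psi+g$, and the bounds (9) are uniform in $R$. By (10),

$$
QD\psi+(DQ)\psi=Qg+Q^\perp A\psi+(DQ-A)\psi-Q(\Omega-\Omega_R)\psi .
$$

Take the scalar product with $w$. The first term on the right gives $1_E|Qw|$. The second and third are $O(|w|V_0|\psi|)$, by (12) and (11). For the last term, $|\Omega-\Omega_R|\lesssim|v|^\flat+|v|1_{Z_R}$. Thus (13) and (11) yield

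$$
\int_E|Qw|\lesssim\int|w|K_1+\int|w|K_2+\|\psi\|_\infty\int_{Z_R}|v|^p,
\tag{19}
$$

where

$$
K_1=V_0^\sharp|\psi|+S^\sharp f,
\qquad
K_2=(V_0^\flat+|v|^\flat)|\psi|+S^\flat f .
$$

By (9), (14), (15) and Hölder's inequality,

$$
\|K_1\|_{p,1}\lesssim\varepsilon t^{1/p},
\qquad
\|K_1\|_{q,1}\lesssim\varepsilon t^{1/q},
\qquad
\|K_2\|_p\le C_\varepsilon t^{1/q}.
$$

For the last bound we used $V_0^\flat+|v|^\flat\in L^p\cap L^\infty$ and $q^*=mpp'>p$.

In (19), pair $K_1$ with $w_0\in L^{p',\infty}$ and with $w_1\in L^{q',\infty}$, and pair $K_2$ with $w\in L^{p'}$. The last term tends to zero as $R\to\infty$, because $\|\psi\|_\infty\lesssim t^{1/p}$ and $v\in L^p$. We obtain

$$
\int_E|Qw|\lesssim\varepsilon\big(M_0^{p-1}t^{1/p}+M_1^{p-1}t^{1/q}\big)+C_\varepsilon t^{1/q}.
$$

Take the supremum over $E$ and divide by $t$. Since $1/p'=(p-1)/p$ and $1/q'=(p-1)/r$, this gives

$$
(Qw)^*(t)\lesssim\varepsilon\,\omega(t)^{p-1}+C_\varepsilon t^{-(p-1)/r}.
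\tag{20}
$$

*Combining the two parts.* At each point, either $|Q^\perp v|\ge|v|/2$ or $|Qv|\ge|v|/2$. In the second case $|Qw|\ge|v|^{p-1}/2$. Hence

$$
|v|\le2|Q^\perp v|+(2|Qw|)^{1/(p-1)} .
$$

Now (17) follows from (18) and (20).

### Step 5. Conclusion

Fix $\varepsilon$ so that the coefficient of $\omega$ in (17) is at most $\frac12$. Put $M_1=2C_\varepsilon$, with $C_\varepsilon>0$ from (17). By Step 4, if (16) holds for the pair $(M_0,M_1)$, then it holds for $(M_0/2,M_1)$.

Since $v\in L^p$, (16) holds with $M_0=1+\|v\|_p$. Iterating, we get $v^*(t)\le M_1t^{-1/r}$ for all $t>0$. Thus $Du\in L^{r,\infty}$.

It follows that $Du\in L^\rho$ for every $p<\rho<r$. As $\rho$ ranges over this interval, $\gamma=s-n/\rho$ ranges over $(0,s/(mp))$. In particular $\gamma<\min(1,s)$. By (5) and (4),

$$
\|u(\cdot+h)-u\|_\infty\le\|\Delta_hG\|_{\rho'}\,\|Du\|_\rho\le C|h|^\gamma
\qquad\text{for all }h\in\mathbb R^n .
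$$

So $u$ has a representative in $C^{0,\gamma}(\mathbb R^n)$. ∎
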